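\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Dense orbits of classical groups on systems of forms and flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

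\begin{abstract}
In this paper, we compute the codimension of a general orbit for every representation of a product of classical groups on tensors of order at most two. The answer is a formula in the canonical decomposition of one dimension vector of an explicit quiver. It extends Kac's criterion for a dense orbit from quivers to arbitrary systems of linear maps and forms, with no tameness assumption. As applications, we decide when $\SO(n)$ or $\Sp(n)$ has a dense orbit on a tree variety. We also decide density for all products of three flag varieties of $\Sp(2n)$ and $\SO(2n+1)$, and for those of $\SO(2n)$ that satisfy a parity condition.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we study configurations of subspaces, linear maps and bilinear forms under products of classical groups. We compute their number of moduli and obtain a numerical criterion for the existence of a dense orbit.

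Popov \cite{Popov1,Popov2} asked when a semisimple group has a dense orbit on a product of its flag varieties. He and Devyatov \cite{Devyatov} settled the case of equal factors, apart from non-maximal parabolic subgroups in type $A$. Type $A$ was studied further in \cite{CHZ,CEY,CG}. In particular, Coskun, Eken and Yun \cite{CEY} introduced tree varieties and asked which of them have a dense orbit. For $\PGL(n)$ these are questions about quivers. Each instance is decided by Kac's canonical decomposition \cite{Kac}, which the algorithm of Derksen and Weyman \cite{DW1} computes from the Euler form (see \cite[\S 3]{Ressayre}).

This method no longer applies once a bilinear form is present. Systems of forms and linear maps were studied by Sergeichuk \cite{Sergeichuk}, and as generalized, symmetric or signed quivers by Derksen and Weyman \cite{DW2} and Shmelkin \cite{Shmelkin}. The finite and tame types are classified, and Aragona \cite{Aragona} described generic decompositions in tame type. Dense orbits for groups with few simple factors appear in the classification of prehomogeneous vector spaces \cite{SK,KKIY}. To our knowledge, no analogue of Kac's criterion was known in general. We provide one.

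The ground field $k$ is algebraically closed of characteristic zero. For a group $G$ acting on an irreducible variety $X$, the \emph{number of moduli} $c(G,X)$ is the codimension of a general orbit. Thus there is a dense orbit if and only if $c(G,X)=0$.

\subsection{Labeled graphs}

\begin{definition}[Labeled graph]
A \emph{labeled graph} $\Gamma$ consists of
\begin{itemize}
\item a finite graph with vertex set $I$, where loops and multiple edges are allowed;
\item a vector space $V_v$ of dimension $d_v\geq 0$ for each $v\in I$;
\item finitely many \emph{half-edges}, each attached to one vertex and marked \emph{symmetric} or \emph{alternating}; and
\item a subset $J(\Gamma)\subset I$ of \emph{special} vertices.
\end{itemize}
The space $R(\Gamma)$ has a direct summand $V_u^*\otimes V_w^*$ for each edge joining $u$ and $w$. It has a summand $S^2V_v^*$ or $\bigwedge^2V_v^*$ for each symmetric or alternating half-edge at $v$. We set
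$$G(\Gamma)=\prod_{v\in J(\Gamma)}\SL(V_v)\times\prod_{v\notin J(\Gamma)}\GL(V_v),\qquad c(\Gamma)=c(G(\Gamma),R(\Gamma)).$$
We call $\Gamma$ \emph{plain} if it has no half-edges.
\end{definition}

Let $G$ be a product of groups $\GL$, $\SL$, $\Or$, $\SO$ and $\Sp$. A $G$-module has \emph{order at most two} if it is a direct sum of modules $W$, $W\otimes W'$, $S^2W$ and $\bigwedge^2W$, where $W$ and $W'$ are standard modules of factors of $G$ or their duals. Every such module has the same number of moduli as an explicit labeled graph (Proposition \ref{prop-classical}). It therefore suffices to compute $c(\Gamma)$.

\begin{definition}[Legs]
The plain graph $\widehat\Gamma$ is obtained by replacing each half-edge at $v$ with a \emph{leg}. This is a path that starts at $v$ and continues through new special vertices of dimensions
\begin{align*}
&d_v,\ d_v-1,\ \dots,\ 1 &&\text{for a symmetric half-edge,}\\
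&2\lfloor d_v/2\rfloor,\ 2\lfloor d_v/2\rfloor-2,\ \dots,\ 2 &&\text{for an alternating half-edge.}
\end{align*}
\end{definition}

\begin{definition}[The quiver of a plain graph]
Let $\Delta$ be plain. The quiver $Q(\Delta)$ has vertices $v^+$ and $v^-$ for each vertex $v$ of $\Delta$. It has arrows $u^+\to w^-$ and $w^+\to u^-$ for each edge joining $u$ and $w$. In particular, a loop gives two arrows. We write a dimension vector as $\beta=(\beta^+,\beta^-)$ and set $\beta^*=(\beta^-,\beta^+)$. We call $\beta$ \emph{self-dual} if $\beta^*=\beta$.
\end{definition}

\subsection{Results}

\subsubsection{Results on systems of forms} We denote the Euler form by $\eu{\ }{\ }$. Canonical decompositions are reviewed in \S\ref{sec-prelim}.

\begin{theorem}\label{thm-main}
Let $\Gamma$ be a labeled graph. Let $d$ be the vector of dimensions of $\widehat\Gamma$, let $J=J(\widehat\Gamma)$, and let
$$(d,d)=\beta_1+\cdots+\beta_m$$
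be the canonical decomposition for $Q(\widehat\Gamma)$. Let $\nu$ be the number of self-dual vectors that occur an odd number of times among the $\beta_i$. Let $\rho$ be the dimension of the span of the vectors $(\beta_i^+-\beta_i^-)|_J$ in $\QQ^J$. Then
$$c(\Gamma)=\frac12\left(\sum_{i=1}^m\bigl(1-\eu{\beta_i}{\beta_i}\bigr)-\nu\right)+|J|-\rho.$$
In particular, $G(\Gamma)$ has a dense orbit on $R(\Gamma)$ if and only if
\begin{enumerate}
\item every imaginary $\beta_i$ is isotropic, is self-dual and occurs once; and
\item $\rho=|J|$.
\end{enumerate}
\end{theorem}

Suppose $\Gamma$ has no cycle of odd length. Orient $\widehat\Gamma$ so that every vertex is a source or a sink. Then $Q(\widehat\Gamma)$ is the disjoint union of this quiver and its opposite, and $*$ exchanges the two. If $d=\gamma_1+\cdots+\gamma_l$ is the canonical decomposition for this orientation, the formula becomes
\begin{equation}\label{eq-bipartite}
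c(\Gamma)=\sum_{i=1}^l\bigl(1-\eu{\gamma_i}{\gamma_i}\bigr)+|J|-\operatorname{rank}(\gamma_1|_J,\dots,\gamma_l|_J).
\end{equation}

\begin{example}
One bilinear form, two symmetric forms and two alternating forms on $k^n$ all give self-dual Kronecker modules of dimension $(n,n)$. Their numbers of moduli differ, and Theorem \ref{thm-main} recovers the classical values as follows.
\begin{enumerate}
\item For one bilinear form, $\Gamma$ is a loop. The canonical decomposition consists of $n$ copies of $(1,1)$, so $c=\lfloor n/2\rfloor$.
\item For two symmetric forms, $\widehat\Gamma$ is a path. Its general representation is a general pair of complete flags. Here $|J|=2n$ and $\rho=n$, so $c=n$.
\item For two alternating forms, the two flags have only members of even dimension. If $n$ is even, then $|J|=n$ and $\rho=n/2$, so $c=n/2$. If $n$ is odd, then $|J|=\rho=n-1$, and there is a dense orbit.
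\end{enumerate}
\end{example}

\subsubsection{Results on tree varieties and flag varieties} Let $T$ be a rooted tree whose edges point to the root. Let $\phi$ be a labeling by positive integers that increases along edges and equals $n$ at the root. The \emph{tree variety} $F(T,\phi)$ of \cite{CEY} consists of the tuples of subspaces $U_v\subset k^n$ with $\dim U_v=\phi(v)$ and $U_v\subset U_w$ for each edge $v\to w$.

\begin{corollary}\label{cor-tree}
Let $H=\SO(n)$, or let $n$ be even and $H=\Sp(n)$. Form a labeled graph $\Gamma$ without special vertices as follows. Take the vertices of $T$ with dimensions $\phi$. For each vertex $w$ that is not a leaf, add a vertex of dimension $\phi(w)$ and join it to $w$ and to every $v$ with $v\to w$. Attach one half-edge to the root, symmetric for $\SO(n)$ and alternating for $\Sp(n)$. Then $c(H,F(T,\phi))$ is given by \eqref{eq-bipartite}. Hence $H$ has a dense orbit if and only if all the $\gamma_i$ are real and their restrictions to the leg span $\QQ^J$.
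\end{corollary}

Isotropic flags satisfy quadratic equations, so Theorem \ref{thm-main} does not apply to them directly. For three flags, Theorem \ref{thm-triple} eliminates these equations and gives the following.

\begin{corollary}\label{cor-triple}
Let $X=G/P_1\times G/P_2\times G/P_3$, where $G=\Sp(2n)$ or $\SO(2n+1)$. Then $c(G,X)=c(\Gamma)$ for an explicit labeled graph $\Gamma$. The same holds for $G=\SO(2n)$ if each factor is a variety of isotropic flags of dimensions at most $n-1$, and more generally under the parity condition of Theorem \ref{thm-triple}.
\end{corollary}

Like Kac's criterion, ours is a numerical procedure rather than a list. We do not settle Popov's problem for the remaining triples of $\SO(2n)$, for four or more isotropic flags, or for the exceptional groups.

The proof of Theorem \ref{thm-main} has two steps. For a plain graph, we use Cartan products to show that a general system of forms behaves like a general representation of the quiver. This is in the spirit of the results of Belkale and Kumar \cite{BK} on isotropic flags and of Sam \cite{Sam} on symmetric quivers. Such a comparison fails for alternating forms, which are degenerate in odd dimension. We therefore remove the half-edges first, using the fact that the number of moduli depends only on a Hilbert function. The passage from a form to a leg is an instance of the contraction of Popov \cite{Popov0}.

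\subsection*{Organization of the paper} Section \ref{sec-prelim} contains the results that we quote. In \S\ref{sec-plain}, we prove Theorem \ref{thm-main} for plain graphs, and in \S\ref{sec-legs} we deduce the general case. The applications are proved in \S\ref{sec-flags}.

\section{Preliminaries}\label{sec-prelim}

In this section, we fix notation and state the known results that we use.

\subsection{Group actions} By Rosenlicht's theorem, $c(G,X)$ is the transcendence degree of $k(X)^G$. It does not change when $G$ is replaced by a subgroup of finite index. If $G'$ acts on $X$ and has a dense orbit $G'/G$ on $Z$, then
\begin{equation}\label{eq-induce}
c(G',Z\times X)=c(G,X).
\end{equation}

\subsection{Quivers} Let $Q$ be a quiver without oriented cycles. For representations $M$ and $N$, the spaces $\Hom(M,N)$ and $\Ext(M,N)$ are the kernel and cokernel of the map
\begin{equation}\label{eq-complex}
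\bigoplus_x\Hom(M_x,N_x)\longrightarrow\bigoplus_{a\colon x\to y}\Hom(M_x,N_y),\qquad f\mapsto(f_yM_a-N_af_x)_a.
\end{equation}
The functor $\Ext$ is right exact in each variable. The Euler form $\eu MN=\dim\Hom(M,N)-\dim\Ext(M,N)$ depends only on the dimension vectors. We write $\ext(\beta,\gamma)$ for the dimension of $\Ext$ for a general pair of representations.

A dimension vector $\beta$ is a \emph{Schur root} if its general representation has only scalar endomorphisms. The general orbit then has codimension $1-\eu\beta\beta$. A Schur root is \emph{real} if $\eu\beta\beta=1$ and \emph{imaginary} otherwise. It is \emph{isotropic} if $\eu\beta\beta=0$. The \emph{canonical decomposition} of $\alpha$ lists, with repetitions, the dimension vectors of the indecomposable summands of a general representation of dimension $\alpha$.

Let $\theta$ be a linear function on dimension vectors. A representation $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\leq0$ for all subrepresentations $N$. It is \emph{$\theta$-stable} if, in addition, $\theta(N)<0$ for $N\neq0,M$. A nonzero map between $\theta$-stable representations is an isomorphism.

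\begin{theorem}\label{thm-known}
\begin{enumerate}
\item \cite[\S4, Proposition 3]{Kac} The terms of a canonical decomposition $\sum\beta_i$ are Schur roots, and $\ext(\beta_i,\beta_j)=0$ for $i\neq j$.
\item \cite[Theorems 6.1 and 3.8]{Schofield} The general representation of a Schur root $\beta$ is stable for $\theta_\beta=\eu\beta\cdot-\eu\cdot\beta$. If $\beta$ is divisible by an integer greater than $1$, then $\eu\beta\beta<0$.
\item \cite[Proposition 3.1]{King} Let $\theta$ be integral and let $\chi_\theta$ be the corresponding character. A representation is $\theta$-semistable if and only if some semi-invariant of weight $\chi_\theta^r$, $r>0$, does not vanish on it.
\item \cite[Lemma 4.1]{HR} If $M$ and $N$ are indecomposable and $\Ext(N,M)=0$, then every nonzero map $M\to N$ is injective or surjective.
\end{enumerate}
\end{theorem}

\subsection{Forms as representations} Let $\Delta$ be a plain graph. Put $Q=Q(\Delta)$, $R=R(\Delta)$, $G=\prod_v\GL(V_v)$ and $\alpha=(d,d)$. Order the two ends $u,w$ of each edge $e$. For $b,b'\in R$, let $M(b,b')$ be the representation of $Q$ with $V_v$ at $v^+$, with $V_v^*$ at $v^-$, and with maps
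$$V_u\to V_w^*,\quad x\mapsto b_e(x,\cdot),\qquad\qquad V_w\to V_u^*,\quad y\mapsto b'_e(\cdot,y).$$
This identifies the space of representations of dimension $\alpha$ with $R\times R$, and its base change group with $G\times G$. The element $(g,h)$ acts on $b_e$ through $(g_u,h_w)$ and on $b'_e$ through $(h_u,g_w)$. We write $M(b)=M(b,b)$.

For any representation $M$, define $M^*$ by $(M^*)_{v^\pm}=(M_{v^\mp})^*$ with the transposed maps. This is an exact duality, and $M(b,b')^*=M(b',b)$. Finally,
\begin{equation}\label{eq-even}
\eu\alpha\alpha=2\Bigl(\sum_vd_v^2-\sum_ed_ud_w\Bigr)=2(\dim G-\dim R).
\end{equation}
Since this number is even, every self-dual Schur root is imaginary.

\section{Orbits for plain graphs}\label{sec-plain}

In this section, we prove Theorem \ref{thm-main} for a plain graph $\Delta$. We keep the notation of \S2.3. The first three lemmas transfer properties of a general representation of dimension $\alpha$ to $M(b)$.

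\begin{lemma}\label{lem-semistable}
Let $\theta$ be rational. If some representation of dimension $\alpha$ is $\theta$-semistable, then $M(b)$ is $\theta$-semistable for general $b\in R$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-known}(3), it suffices to prove the following. If $k[R\times R]$ contains a nonzero semi-invariant of weight $\chi$, then it contains one that does not vanish on the diagonal.

By Cauchy's formula,
$$k[R\times R]=\bigoplus_{(\lambda_e),(\mu_e)}\ \bigotimes_e\,(S_{\lambda_e}V_u\otimes S_{\lambda_e}V_w)\otimes(S_{\mu_e}V_u\otimes S_{\mu_e}V_w).$$
Regroup each summand as $\bigotimes_v(W_v^+\otimes W_v^-)$, where $g_v$ acts on $W_v^+$ and $h_v$ acts on $W_v^-$. Each end at $v$ of an edge $e$ contributes $S_{\lambda_e}V_v$ to one of $W_v^\pm$ and $S_{\mu_e}V_v$ to the other. The semi-invariants of weight $\chi$ in this summand form a tensor product of spaces of semi-invariants of the $W_v^\pm$. Hence there is a nonzero one of the form $f=\bigotimes_v(f_v^+\otimes f_v^-)$.

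Restriction to the diagonal is the multiplication map $k[R]\otimes k[R]\to k[R]$. For a single edge, consider its component
$$(S_\lambda V_u\otimes S_\lambda V_w)\otimes(S_\mu V_u\otimes S_\mu V_w)\to S_{\lambda+\mu}V_u\otimes S_{\lambda+\mu}V_w.$$
This map is equivariant for two independent general linear groups, one for each end, even if the edge is a loop. It is nonzero on the product of the highest weight vectors. Since $S_{\lambda+\mu}$ occurs once in $S_\lambda\otimes S_\mu$, it is a nonzero multiple of the tensor product of the two Cartan products.

Consequently, the component of type $(\lambda_e+\mu_e)_e$ of the restriction of $f$ is a nonzero multiple of $\bigotimes_vf_v^+f_v^-$. Here $f_v^+f_v^-$ is computed in a tensor power of the algebra $\bigoplus_\lambda S_\lambda V_v$ with the Cartan product. That algebra consists of the invariants in $k[V_v^*\otimes V_v^*]$ of a maximal unipotent group acting on one factor. Hence it is a domain, and so are its tensor powers. Thus $f_v^+f_v^-\neq0$ for all $v$, and $f$ does not vanish on the diagonal.
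\end{proof}

\begin{lemma}\label{lem-stable}
If some representation of dimension $\alpha$ is $\theta$-stable, then $M(b)$ is $\theta$-stable for general $b\in R$.
\end{lemma}

\begin{proof}
A $\theta$-stable representation is $\theta'$-stable for all $\theta'$ near $\theta$ in the hyperplane $\theta'(\alpha)=0$. Apply Lemma \ref{lem-semistable} to finitely many rational $\theta'$ whose convex hull is a neighborhood of $\theta$ in this hyperplane. Then a general $M(b)$ is semistable throughout this neighborhood. If $N\subset M(b)$ and $\theta(N)=0$, the linear function $\theta'\mapsto\theta'(N)$ has a local maximum at $\theta$. It therefore vanishes on the hyperplane, so $\dim N=x\alpha$ for some $x\in\QQ$.

Suppose that $M(b)$ is not $\theta$-stable, and choose a minimal nonzero $N$ with $\theta(N)=0$. Then $0<x<1$, so the Schur root $\alpha$ is divisible. By Theorem \ref{thm-known}(2), $\eu\alpha\alpha<0$. The annihilator $N^\perp\subset M(b)^*=M(b)$ has dimension $(1-x)\alpha$. Semistability gives $\theta(N\cap N^\perp)=0$. By minimality, either $N\subset N^\perp$ or $M(b)=N\oplus N^\perp$.

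Put $A_v=N_{v^+}$ and $B_v=(N^\perp)_{v^+}$. These subspaces of $V_v$ have dimensions $xd_v$ and $(1-x)d_v$, and $b_e$ vanishes on $A_u\times B_w$ and on $B_u\times A_w$. In the first case $A_v\subset B_v$, and we set $\kappa=2x-3x^2$. In the second case $V_v=A_v\oplus B_v$, and we set $\kappa=2x-2x^2$. In both cases $\kappa>0$, the subspaces depend on $\kappa\sum d_v^2$ parameters, and they impose $\kappa\sum_ed_ud_w$ independent linear conditions on $b$. By \eqref{eq-even}, such $b$ form a set of codimension at least $-\kappa\eu\alpha\alpha/2>0$. There are only finitely many values of $x$, so a general $b$ avoids these sets.
\end{proof}

\begin{lemma}\label{lem-rigid}
Let $F$ be an indecomposable representation of $Q$ with $\Ext(F,F)=0$. If $\Ext(F,M)=0$ for some $M$ of dimension $\alpha$, then $\Ext(F,M(b))=0$ for general $b\in R$.
\end{lemma}

\begin{proof}
We may assume that $F$ is not a simple projective. Then $F$ is generated by the spaces $F_{v^+}$. Put $h=\eu F\alpha=\dim\Hom(F,M)$.

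Enlarge $\Delta$ by a vertex $\infty$ of dimension $1$, joined to each $v$ by $d_v$ edges. On the enlarged quiver, define
$$\theta(\gamma)=\eu F{\gamma|_Q}-h\,\gamma(\infty^-).$$
Extend $M$ to a representation $M'$ with $k$ at $\infty^\pm$, so that the $d_v$ arrows $v^+\to\infty^-$ form a basis of $M_{v^+}^*$. We claim that $M'$ is $\theta$-semistable. Clearly $\theta(M')=0$. Let $N'\subset M'$ restrict to $N\subset M$. If $N'_{\infty^-}\neq0$, then $\theta(N')\leq\dim\Hom(F,N)-h\leq0$. If $N'_{\infty^-}=0$, then every $N_{v^+}$ is zero. In that case $\Hom(F,N)=0$, and again $\theta(N')\leq0$.

Now apply Lemma \ref{lem-semistable} to the enlarged graph. Every subrepresentation $N\subset M(b)$ extends to a subrepresentation with $k$ at $\infty^-$ and $0$ at $\infty^+$. Hence, for general $b$, we have $\eu FN\leq h$ for all $N\subset M(b)$. Take $N$ to be the sum of the images of all maps $F\to M(b)$. It is a quotient of a power of $F$, so $\Ext(F,N)=0$. Therefore
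$$\dim\Hom(F,M(b))=\dim\Hom(F,N)=\eu FN\leq h=\eu F{M(b)}.$$
This forces $\Ext(F,M(b))=0$.
\end{proof}

Let $\alpha=\beta_1+\cdots+\beta_m$ be the canonical decomposition. Duality permutes its terms. We can thus choose an involution $i\mapsto i^*$ of the indices that satisfies $\beta_{i^*}=\beta_i^*$ and has exactly $\nu$ fixed points, one for each self-dual root of odd multiplicity. For each pair $\{i,i^*\}$ with $i\neq i^*$, choose a general $M_i$ of dimension $\beta_i$ and set $M_{i^*}=M_i^*$. For each fixed $i$, set $M_i=M(b_i)$, where $b_i$ is a general system of forms on spaces of dimensions $\beta_i^+$.

\begin{proposition}\label{prop-ext}
We have $\End(M_i)=k$ for all $i$, and $\Ext(M_i,M_j)=0$ for all $i\neq j$.
\end{proposition}

\begin{proof}
If $i\neq i^*$, then $M_i$, taken by itself, is a general representation of dimension $\beta_i$. If $i=i^*$, then $M_i$ is stable by Theorem \ref{thm-known}(2) and Lemma \ref{lem-stable}. This proves the first assertion. We prove the second in three steps.

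\subsection*{Step 1: Real roots} Suppose $\beta_i$ is real. Then $i\neq i^*$, and $M_i$ and $M_{i^*}$ lie in the dense orbits of their dimensions. If $j\neq j^*$, then $\Ext(M_i,M_j)$ and $\Ext(M_j,M_i)$ vanish by Theorem \ref{thm-known}(1). If $j=j^*$, Lemma \ref{lem-rigid} gives $\Ext(M_i,M_j)=0$ and $\Ext(M_j,M_i)\cong\Ext(M_{i^*},M_j)=0$.

\subsection*{Step 2: The imaginary summands are stable for a common weight} Let $\beta_i$ and $\beta_j$ be imaginary, with $i\neq j$. Let $(E_i,E_j)$ be a general pair of representations of these dimensions, so that $\Ext(E_j,E_i)=0$. An injection $E_i\to E_j$ would make $\Ext(E_i,E_i)$ a quotient of $\Ext(E_j,E_i)$. A surjection would do the same for $\Ext(E_j,E_j)$. Neither group of self-extensions is zero, so $\Hom(E_i,E_j)=0$ by Theorem \ref{thm-known}(4). By symmetry,
\begin{equation}\label{eq-orth}
\eu{\beta_i}{\beta_j}=\eu{\beta_j}{\beta_i}=0.
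\end{equation}
For $N\subset E_j$ we have $\Hom(E_i,N)=0$ and $\Ext(N,E_i)=0$. Hence $E_j$ is $\theta_{\beta_i}$-semistable. It is also $\theta_{\beta_j}$-stable. It is therefore stable for the sum $\theta$ of the weights $\theta_{\beta_l}$ over all $l$ with $\beta_l$ imaginary. Using Lemma \ref{lem-stable} for the fixed indices, we conclude that $M_j$ is $\theta$-stable whenever $\beta_j$ is imaginary.

\subsection*{Step 3: The imaginary summands are pairwise non-isomorphic} Let $i\neq j$ with $\beta_i=\beta_j$ imaginary. By our choice of involution, $i$ and $j$ are not both fixed. If $j\neq i^*$, then one of $M_i,M_j$ is a general representation chosen independently of the other. Since there is no dense orbit in dimension $\beta_i$, they are not isomorphic.

If $j=i^*$, we must show that a general representation $M$ of a self-dual Schur root is not isomorphic to $M^*$. In this paragraph, $G$ and $R$ refer to that root. An isomorphism $\varphi\colon M\to M^*$ is unique up to a scalar, so $\varphi^*=\pm\varphi$. Identifying $M_{v^-}$ with $M_{v^+}^*$ by $\varphi$ gives $M\cong M(b,\pm b)$. Each of the two subspaces $\{(b,\pm b)\}$ of $R\times R$ is preserved by the diagonal copy of $G$ and by the scalars $(z,z^{-1})$. Its translates under $G\times G$ thus sweep out a set of dimension at most
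$$2\dim G+\dim R-(\dim G+1).$$
Since $\dim G\leq\dim R$ by \eqref{eq-even}, this is less than $2\dim R$, as required.

Steps 2 and 3 show that $\Hom(M_i,M_j)=0$ when $i\neq j$ and both roots are imaginary. By \eqref{eq-orth}, $\Ext(M_i,M_j)=0$.
\end{proof}

\begin{theorem}\label{thm-plain}
For general $b\in R$, the representation $M(b)$ is a direct sum $\bigoplus M_i$ of the form above. The formula of Theorem \ref{thm-main} holds for $\Delta$.
\end{theorem}

\begin{proof}
Identify $V_v$ with $\bigoplus_iV_{v,i}$, where $V_{v,i}=(M_i)_{v^+}$. Then $\bigoplus M_i=M(b_0)$ for a point $b_0\in R$. Let $L\subset G$ be the subgroup that preserves all the $V_{v,i}$. Let $R_0\subset R$ consist of the forms that pair $V_{u,i}$ only with $V_{w,i^*}$. The remaining blocks give decompositions $\mathfrak g=\mathfrak l\oplus\mathfrak m$ and $R=R_0\oplus R_1$.

The action of $L$ on $R_0$ is a product. Each pair $\{i,i^*\}$ contributes the space of all representations of dimension $\beta_i$, and each fixed $i$ contributes the space of forms of dimensions $\beta_i^+$. By construction, $b_0$ is a general point of $R_0$.

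The differential $\mathfrak g\oplus\mathfrak g\to R\oplus R$ of the orbit map at $(b_0,b_0)$ is the map \eqref{eq-complex} for $M=N=M(b_0)$. It is the direct sum of the corresponding maps for the pairs $(M_i,M_j)$. Those with $i\neq j$ add up to a map $\mathfrak m\oplus\mathfrak m\to R_1\oplus R_1$, which is surjective by Proposition \ref{prop-ext}. This map commutes with exchanging the two factors. Taking invariants of the exchange gives $\mathfrak m\cdot b_0=R_1$. Therefore $G\cdot R_0$ is dense in $R$, which proves the first assertion. Moreover,
$$R/\mathfrak g\cdot b_0\cong R_0/\mathfrak l\cdot b_0.$$

A pair $\{i,i^*\}$ contributes $1-\eu{\beta_i}{\beta_i}$ to the dimension of this quotient. For fixed $i$, the stabilizer of $b_i$ is $\{\pm1\}$ because $\End(M_i)=k$. By \eqref{eq-even}, such an index contributes $-\eu{\beta_i}{\beta_i}/2$. Hence
\begin{equation}\label{eq-gl}
c(G,R)=\frac12\Bigl(\sum_i\bigl(1-\eu{\beta_i}{\beta_i}\bigr)-\nu\Bigr).
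\end{equation}

It remains to pass to the normal subgroup $G(\Delta)\subset G$, which has codimension $|J|$. The stabilizer $\mathfrak h\subset\mathfrak g$ of $b_0$ equals $(\mathfrak h\cap\mathfrak l)\oplus(\mathfrak h\cap\mathfrak m)$. Since $\End(M_i)=k$, the first summand consists of the maps that act on the spaces $V_{v,i}$ by scalars $z_i$ with $z_{i^*}=-z_i$. The trace of such a map on $V_v$ is
$$\sum_iz_i\beta_i^+(v)=\frac12\sum_iz_i\bigl(\beta_i^+(v)-\beta_i^-(v)\bigr).$$
Elements of $\mathfrak m$ have trace zero at every vertex. Thus the map $\mathfrak h\to k^J$ given by the traces at the special vertices has rank $\rho$. Its kernel is the Lie algebra of the stabilizer in $G(\Delta)$. We conclude that $c(\Delta)=c(G,R)+|J|-\rho$.
\end{proof}

\section{Orbits for symmetric and alternating forms}\label{sec-legs}

In this section, we show that $c(\Gamma)=c(\widehat\Gamma)$ and finish the proof of Theorem \ref{thm-main}. The \emph{group of a leg} is the product, over its new vertices, of the groups $\SL$ for an alternating leg and of the groups $\{g:\det g=\pm1\}$ for a symmetric leg.

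\begin{lemma}\label{lem-leg}
Consider a leg attached to a vertex with space $V$. The invariants of its group in the coordinate ring of its edges form a $\GL(V)$-module. This module is isomorphic to $k[S^2V^*]$ if the leg is symmetric and to $k[\bigwedge^2V^*]$ if it is alternating.
\end{lemma}

\begin{proof}
Classically, $k[S^2V^*]$ is the multiplicity-free sum of the $S_\lambda V$ whose rows all have even length. Likewise, $k[\bigwedge^2V^*]$ is the multiplicity-free sum of those whose columns all have even height \cite[Proposition 2.3.8]{Weyman}.

Let the spaces along the leg be $V=V_0,V_1,\dots,V_r$, of dimensions $d_0\geq d_1>\cdots>d_r$. The coordinate ring is
$$\bigoplus_{\lambda^1,\dots,\lambda^r}\ \bigotimes_{i=1}^rS_{\lambda^i}V_{i-1}\otimes S_{\lambda^i}V_i,$$
where $\lambda^i$ has at most $d_i$ rows. Put $\lambda^{r+1}=\emptyset$. The module $S_{\lambda^i}V_i\otimes S_{\lambda^{i+1}}V_i$ has a nonzero $\SL(V_i)$-invariant exactly when $\lambda^i$ and $\lambda^{i+1}$ are complementary in a rectangle with $d_i$ rows. The invariant is then unique up to a scalar and has weight $\det^{m_i}$, where $m_i$ is the width of the rectangle. Since $\lambda^{i+1}$ has fewer than $d_i$ rows, $m_i$ is the number of columns of $\lambda^i$. Thus $\lambda^{i+1}$ arises from $\lambda^i$ by replacing each column of height $h$ with one of height $d_i-h$. In particular, $\lambda^1$ determines the whole sequence, so $S_{\lambda^1}V$ occurs at most once.

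For an alternating leg, all the $d_i$ with $i\geq1$ are even. A column of odd height never disappears, so it cannot occur. A column of even positive height becomes one of even height at most $d_i-2$. Hence exactly the partitions $\lambda^1$ with even columns occur.

For a symmetric leg, every $\lambda^1$ with at most $d_0$ rows gives an $\SL$-invariant. At each step, the columns coming from one particular height in $\lambda^1$ disappear. Hence all the $m_i$ are even if and only if each height occurs an even number of times in $\lambda^1$. This says that the rows of $\lambda^1$ are even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $I$ be the vertex set of $\Gamma$, let $K=\prod_{v\in I}\SL(V_v)$, and let $H$ be the product of the groups of the legs. Then $G(\widehat\Gamma)$ has finite index in $G(\Gamma)\times H$. Consider the finitely generated domains
$$A=k[R(\Gamma)]^K,\qquad \widehat A=k[R(\widehat\Gamma)]^{K\times H}.$$
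Both are graded by $\ZZ_{\geq0}^I$, according to the powers of the determinants of the $V_v$. The graded pieces of $A$ are finite dimensional, because this grading determines the polynomial degree. By Lemma \ref{lem-leg}, $k[R(\widehat\Gamma)]^H$ and $k[R(\Gamma)]$ are isomorphic modules over $\prod_{v\in I}\GL(V_v)$. Thus $A$ and $\widehat A$ have the same multigraded Hilbert function. They therefore have the same Krull dimension $\delta$, and their degrees generate the same lattice $\Lambda\subset\ZZ^I$.

A rational invariant on a vector space is a ratio of two semi-invariants of equal weight. Since $K$ and $K\times H$ have finite character groups, their fields of invariants are the fraction fields of $A$ and $\widehat A$. The torus $G(\Gamma)/K$ has character group $\ZZ^{I\setminus J(\Gamma)}$. The dimension of its general orbit, on either $\operatorname{Spec}A$ or $\operatorname{Spec}\widehat A$, is the rank $r$ of the image of $\Lambda$ in this group. Hence
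$$c(\Gamma)=\delta-r=c(\widehat\Gamma),$$
and the formula follows from Theorem \ref{thm-plain}.

Finally, both \eqref{eq-gl} and $|J|-\rho$ are nonnegative. The contributions listed before \eqref{eq-gl} all vanish exactly when every pair $\{i,i^*\}$ is real and every fixed index is isotropic. This is condition (1).
\end{proof}

\begin{proposition}\label{prop-classical}
Let $G$ be a product of classical groups and let $R$ be a $G$-module of order at most two. Then $c(G,R)=c(\Gamma)$, where $\Gamma$ is constructed as follows.
\begin{enumerate}
\item Take a vertex for each factor of $G$, special if the factor is $\SL$.
\item For each orthogonal or symplectic factor, attach a symmetric or alternating half-edge, respectively, and write $V_v^*$ for $V_v$ throughout $R$.
\item If $V_v$ still occurs in $R$, add a non-special vertex $v'$ of dimension $d_v$, join it to $v$, and write $V_{v'}^*$ for $V_v$.
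\item Add a special vertex $0$ of dimension $1$, and write each summand $V_v^*$ as $V_v^*\otimes V_0^*$.
\item Add an edge or a half-edge for each summand of $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The nondegenerate forms in (2) make up a dense $\GL(V_v)$-orbit with stabilizer $\Or(V_v)$ or $\Sp(V_v)$. The group $\GL(V_{v'})$ acts simply transitively on the perfect pairings in (3), and such a pairing identifies $V_{v'}^*$ with $V_v$. By \eqref{eq-induce}, neither step changes the number of moduli. Step (4) changes neither the group nor the module.
\end{proof}

\section{Dense orbits in tree varieties and triple flag varieties}\label{sec-flags}

In this section, we prove Corollaries \ref{cor-tree} and \ref{cor-triple}.

\begin{proof}[Proof of Corollary \ref{cor-tree}]
The variety $F(T,\phi)$ is the quotient of the set of injective maps in $\bigoplus_{v\to w}\Hom(V_v,V_w)$ by the free action of the groups $\GL(V_v)$ at the vertices other than the root. Trade $H$ for $\GL(n)$ and a half-edge using \eqref{eq-induce}, and then apply step (3) of Proposition \ref{prop-classical} to each target $V_w$. The result is $\Gamma$. It is a tree, so \eqref{eq-bipartite} applies.
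\end{proof}

Let $W$ be a space of dimension $N$ with a nondegenerate form satisfying $(x,y)=\epsilon(y,x)$, where $\epsilon=\pm1$. Let $G$ be the identity component of its isometry group $\Isom(W)$. For $1\leq i\leq3$, let $X_i$ be a connected component of the variety of isotropic flags with a nonempty set of positive dimensions $I_i$. Every flag variety of $G$ other than a point arises in this way. Put $X=X_1\times X_2\times X_3$. Order the factors so that the largest elements of $I_1,I_2,I_3$ are $a\geq b\geq c$, and denote the corresponding subspaces by $A,B,C$. Set
$$t=b+c-a,\qquad s=N-2a.$$

\begin{theorem}\label{thm-triple}
\begin{enumerate}
\item If $t\leq0$, then deleting $a$ from $I_1$ does not change the number of moduli of $X$.
\item Suppose $t>0$. If $\epsilon=1$ and $s=0$, impose the following parity condition: $t$ is even, and $A,B,C$ meet pairwise in $0$ at a general point of $X$. Let $T,B_1,C_1,W_0$ have dimensions $t$, $a-c$, $a-b$, $s$, and give $W_0$ a nondegenerate $\epsilon$-symmetric form. Let $Y$ be the product of the varieties of all flags in
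$$(T\oplus B_1\oplus C_1)^*,\qquad T\oplus B_1,\qquad T\oplus C_1$$
with dimensions $I_1\setminus\{a\}$, $I_2\setminus\{b\}$, $I_3\setminus\{c\}$. Put $D=\bigwedge^2T^*$ if $\epsilon=1$ and $D=S^2T^*$ if $\epsilon=-1$. Then the action of $G$ on $X$ has the same number of moduli as the action of
$$G'=\GL(T)\times\GL(B_1)\times\GL(C_1)\times\Isom(W_0)$$
on $Z=D\times\Hom(T,W_0)\times(B_1^*\otimes C_1^*)\times Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may work with $\Isom(W)$ acting on the union of the translates of $X$.

We first prove (1). At a general point, the map $A\to(B\oplus C)^*$ given by the form is surjective. To see that this open condition is nonempty, choose $B$ and $C$ independent inside an isotropic subspace dual to $A$. When it holds, the sum $A+B+C$ is direct. Let $A'\subset A$ be the next member of the first flag, possibly zero. Suppose that two such points differ only in their largest subspaces $A$ and $\widetilde A$. The two surjections onto $(B\oplus C)^*$ agree on $A'$, so there is an isomorphism $A\to\widetilde A$ that commutes with them and is the identity on $A'$. Together with the identity of $B\oplus C$, it is an isometry of subspaces. It extends to $W$ by Witt's theorem. Hence forgetting $A$ is a bijection on general orbits.

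To prove (2), consider triples of isotropic flags for which $B\oplus C\to A^*$ is surjective. Its kernel $T$ has dimension $t$. Write $\tau_B$ and $\tau_C$ for the components of $\tau\in T$, and put
$$\omega(\tau,\tau')=(\tau_B,\tau'_C).$$
Let $X^\circ$ be the open set of such triples on which $\omega$ is nondegenerate. On $X^\circ$, the space $T$ embeds in $B$ and $C$, with images $T_B$ and $T_C$. Set $B_1=B\cap T_C^\perp$ and $C_1=C\cap T_B^\perp$. Then
$$B=T_B\oplus B_1,\qquad C=T_C\oplus C_1,\qquad A^*\cong T_B\oplus B_1\oplus C_1.$$
The pairing of $B$ with $C$ is $\omega\oplus p$ for some $p\in B_1^*\otimes C_1^*$. Put $W_0=A^\perp/A$ and define $\xi\colon T\to W_0$ by $\xi\tau=\tau_B+\tau_C$. Since $B$ and $C$ are isotropic,
\begin{equation}\label{eq-iso}
(\xi\tau,\xi\tau')=\omega(\tau,\tau')+\epsilon\,\omega(\tau',\tau).
\end{equation}
Equivalently, $\omega=\eta+\frac12(\xi\,\cdot,\xi\,\cdot)$ with $\eta\in D$. The triple $(\eta,\xi,p)$ and the smaller members of the flags give a point of $Z$, well defined up to $G'$. It lies in the open set $Z^\circ$ where $\omega$ is nondegenerate.

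These data determine the flags up to isometry. Indeed, $E=T_B\oplus B_1\oplus C_1$ is dual to $A$, and the form on $E$ is given by $p$. Thus $A\oplus E$ is nondegenerate with a known form, and its orthogonal complement is $W_0$. In this decomposition we must have
$$\tau_C=u_\tau-\tau_B+\xi\tau,$$
where $u_\tau\in A$ is the unique vector that is orthogonal to $B_1\oplus C_1$ and satisfies $(\tau'_B,u_\tau)=\omega(\tau',\tau)$ for all $\tau'$. Conversely, these formulas build a point of $X^\circ$ from any point of $Z^\circ$, since \eqref{eq-iso} says exactly that $T_C$ is isotropic. The two constructions are algebraic and give inverse bijections between the $\Isom(W)$-orbits on $X^\circ$ and the $G'$-orbits on $Z^\circ$. Hence the two actions have the same number of moduli.

It remains to check that $X^\circ$ meets $X$. If $\epsilon=-1$ or $t$ is even, take $\eta$ nondegenerate and $\xi=0$. Otherwise $s>0$, and we take $\eta$ of corank one and $\xi$ of rank one, sending the kernel of $\eta$ onto a non-isotropic line. Thus $Z^\circ$ and $X^\circ$ are nonempty. The variety of all triples of flags is irreducible unless $\epsilon=1$ and $s=0$. In that case, its components are determined up to $\Isom(W)$ by the parities of the dimensions of the pairwise intersections of those of $A,B,C$ that are maximal isotropic. These intersections are zero on $X^\circ$, and by assumption also at a general point of $X$. This proves (2).
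\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-triple}]
Apply Theorem \ref{thm-triple}(1) as long as possible, reordering the factors after each step. If a factor becomes a point, the Bruhat decomposition gives a dense orbit, and we take the empty graph. Otherwise we reach $t>0$ and apply Theorem \ref{thm-triple}(2). Its parity condition is vacuous unless $G=\SO(2n)$ and $a=n$. As in the proof of Corollary \ref{cor-tree}, replace each flag in $Y$ by a chain of linear maps. This turns $Z$ into a module of order at most two over a product of classical groups, and Proposition \ref{prop-classical} produces $\Gamma$.
\end{proof}

\end{document}
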